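\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15.5cm, textheight=21cm, hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}

\title[Edge-colorings of almost all graph covers]{Edge-colorings of almost all graph covers: chromatic index, Hamilton decompositions, and perfect $1$-factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a fixed connected loopless multigraph with maximum degree $\Delta\ge3$, and let $J$ be a uniformly random $\ell$-fold cover of $G$. We prove that, with probability tending to $1$ as $\ell\to\infty$, the chromatic index of $J$ is $\Delta$, unless $J$ is regular of odd order, in which case it is $\Delta+1$. Thus the value that Chen, van der Holst, Luo, and Ma conjectured for the best odd-fold cyclic cover is attained by almost every cover. For regular $G$ we prove two stronger results. Almost every cover has a Hamilton decomposition. If $G$ is also simple and nonbipartite, almost every cover of even order has a $1$-factorization in which every two factors form a Hamilton cycle. The base graph need not be an expander or have a perfect matching. As consequences, we determine the linear arboricity of almost every cover and, for simple $G$, its acyclic chromatic index.
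\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite, have no loops, and may have parallel edges. We write $\Delta(G)$ for the maximum degree of $G$ and $\chi'(G)$ for its chromatic index. A \emph{$1$-factorization} of a $d$-regular graph is a partition of its edges into $d$ perfect matchings. It is \emph{perfect} if every two of the matchings form a Hamilton cycle. A \emph{Hamilton decomposition} is a partition of the edges into $\lfloor d/2\rfloor$ Hamilton cycles and, when $d$ is odd, one perfect matching.

An \emph{$\ell$-fold cover} of $G$ is obtained by replacing each vertex with a fiber of $\ell$ vertices and each edge with a perfect matching between the two corresponding fibers. The cover is \emph{cyclic} if the fibers are copies of $\mathbb Z_\ell$ and the matchings are translations. In the \emph{random $\ell$-fold cover}, also called the random lift, the matchings are independent and uniformly distributed. A statement holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$ with $G$ fixed.

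Chen, van der Holst, Luo, and Ma~\cite{CHLM} asked which chromatic indices occur among the covers of a graph, concentrating on cyclic covers. For odd $\ell$, counting edges over odd vertex sets shows that every $\ell$-fold cover needs at least
\begin{align*}
L_\ell(G):=\max\left\{\Delta(G),\ \max_{\substack{S\subseteq V(G)\\ |S|\ge3\text{ odd}}}\left\lceil\frac{2\ell|E(G[S])|}{\ell|S|-1}\right\rceil\right\}
\end{align*}
colors. They conjectured that some cyclic cover attains this bound. Luo, Ma, Stephens, and Ye~\cite{LMSY} proved this for bridgeless cubic graphs. Wang~\cite{Wang} showed that $\max\{\Delta(G)+1,L_\ell(G)\}$ colors always suffice for some cyclic cover, and he disproved the conjecture. For every odd $\ell\ge3$ he constructed $3\ell$-regular graphs such that no $\ell$-fold cover, cyclic or not, attains $L_\ell$. These results concern specially built covers. We study typical ones.

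Random covers were introduced by Amit and Linial~\cite{AL}. Linial and Rozenman~\cite{LR} determined when they have a perfect matching, and Greenhill, Janson, and Ruci\'nski~\cite{GJR} applied the second moment method to the number of perfect matchings, completing the calculation for particular base graphs. Linial asked whether random covers of a connected regular graph of degree at least $3$ are a.a.s.\ Hamiltonian~\cite[Problem~2]{LWW}. Burgin, Chebolu, Cooper, and Frieze~\cite{BCCF} proved this for large complete and balanced complete bipartite base graphs. \L uczak, Witkowski, and Witkowski~\cite{LWW} proved Hamiltonicity for base graphs of minimum degree at least $5$ with two edge-disjoint Hamilton cycles whose union is nonbipartite. Ferber and Jain~\cite{FJ} found $1$-factorizations in strong spectral expanders of large degree. Their theorem does not apply to covers of a general base graph, because a cover inherits the eigenvalues and the sparse cuts of its base.

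Our first theorem determines the chromatic index for every connected base graph with maximum degree at least $3$.

\begin{theorem}\label{thm:index}
Let $G$ be a connected graph with $\Delta(G)\ge3$, and let $J$ be its random $\ell$-fold cover. Then a.a.s.
\begin{align*}
\chi'(J)=\begin{cases}
\Delta(G)+1,&\text{if $G$ is regular and $\ell|V(G)|$ is odd},\\
\Delta(G),&\text{otherwise}.
\end{cases}
\end{align*}
\end{theorem}

For odd $\ell\ge\Delta(G)$, the right side equals $L_\ell(G)$. Thus, for a fixed graph and large $\ell$, almost every cover attains the bound conjectured in~\cite{CHLM}. In the regular case, the color classes can be chosen with much more structure.

\begin{theorem}\label{thm:hamilton}
Let $G$ be a connected $d$-regular graph with $d\ge3$. Then the random $\ell$-fold cover of $G$ a.a.s.\ has a Hamilton decomposition.
\end{theorem}

\begin{theorem}\label{thm:perfect}
Let $G$ be a connected simple nonbipartite $d$-regular graph with $d\ge3$. As $\ell\to\infty$ with $\ell|V(G)|$ even, the random $\ell$-fold cover of $G$ a.a.s.\ has a perfect $1$-factorization.
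\end{theorem}

The Hamiltonicity asked for by Linial is a weak consequence of Theorem~\ref{thm:hamilton}. Neither hypothesis added in Theorem~\ref{thm:perfect} can be dropped. Parallel edges of $G$ lift to a $2$-cycle with probability bounded away from $0$, and a bipartite graph of degree at least $3$ whose order is divisible by $4$ has no perfect $1$-factorization (see Section~\ref{sec:question}).

For uniformly random regular graphs, $1$-factorizations were found by Robinson and Wormald~\cite{RW} and Hamilton decompositions by Kim and Wormald~\cite{KW}. Kim and Wormald also found the asymptotic probability that a random perfect matching forms a Hamilton cycle with each of two given disjoint matchings. Glock and Sgueglia~\cite{GS} determined this probability up to a constant factor for any fixed number of matchings. We need an estimate of this kind with its exact constant, for matchings that are constrained by the fibers.

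The \emph{linear arboricity} of a graph is the least number of forests of paths that partition its edges. The \emph{acyclic chromatic index} is the least number of colors in a proper edge-coloring with no two-colored cycle. For random regular graphs, these parameters were determined by McDiarmid and Reed~\cite{MR} and by Ne\v set\v ril and Wormald~\cite{NW}, respectively.

\begin{corollary}\label{cor:main}
Let $G$ be connected with maximum degree $\Delta\ge3$. Put $\Delta^*=\Delta+1$ if $G$ is regular and $\Delta^*=\Delta$ otherwise. The random $\ell$-fold cover of $G$ a.a.s.\ has linear arboricity $\lceil\Delta^*/2\rceil$. If $G$ is simple, the cover a.a.s.\ has acyclic chromatic index $\Delta^*$.
\end{corollary}

The proofs follow the small subgraph conditioning method of Robinson and Wormald. Section~\ref{sec:setup} sets up one model for all three theorems. In Section~\ref{sec:index}, we prove Theorem~\ref{thm:index}. There the optimization in the second moment splits over the vertices of $G$, and it is solved by an entropy inequality of Bristiel and Caputo~\cite{BC}, which sharpens one of Carlen, Lieb, and Loss~\cite{CLL}. Section~\ref{sec:cycles} computes the probability that many overlapping random $2$-factors are all connected. It combines switchings with a tilt of Ewens type and a first-moment entropy bound in the spirit of Backhausz and Szegedy~\cite{BS}. Theorems~\ref{thm:hamilton} and~\ref{thm:perfect} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:main} in Section~\ref{sec:cor}.

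\section{Colored covers}\label{sec:setup}

Unless stated otherwise, $G$ is a connected $d$-regular graph with $d\ge3$, $J$ is its random $\ell$-fold cover, and $n=\ell|V(G)|$. Implicit constants may depend on $G$. Let $\HH$ be the set of half-edges of $G$, and let $\HH_v$ consist of those at $v$. For $h\in\HH$, let $\bar h$ be the other half of the same edge. We call the half-edges of $J$ \emph{points}, and write $\bar p$ for the point matched with $p$.

\subsection{Schemes and labelings}
A \emph{scheme} consists of $r$ colors, a multiplicity $m_a\in\{1,2\}$ for each color $a$ with $\sum_a m_a=d$, and a list of $K$ \emph{systems}. Each system is a set of colors whose multiplicities sum to $2$. We use three schemes, one for each theorem.
\begin{enumerate}
\item[(A)] There are $d$ colors of multiplicity $1$ and no systems. We assume that $n$ is even.
\item[(B)] There are $\lfloor d/2\rfloor$ colors of multiplicity $2$, each forming a system by itself. If $d$ is odd, there is also one color of multiplicity $1$.
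\item[(C)] There are $d$ colors of multiplicity $1$, and every pair of colors is a system. We assume that $n$ is even and that $G$ is simple and nonbipartite.
\end{enumerate}

A \emph{pattern} at $v$ is a coloring of $\HH_v$ that uses each color $a$ exactly $m_a$ times. Let $U$ be the uniform distribution on patterns, and let $\mu(a)=m_a/d$. A \emph{labeling} assigns a pattern to every vertex of $J$, and hence a color to every point. Its \emph{profile} records how often each pattern occurs in each fiber. The profile is \emph{consistent} if, for every $h$, each color occurs equally often over $h$ and over $\bar h$. The cover \emph{respects} a labeling if matched points have equal colors. In that case the edges with colors in system $j$ form a $2$-factor $J_j$.

\begin{lemma}\label{lem:profile}
For every sufficiently large $\ell$ allowed by the scheme, there is a consistent profile in which every pattern $x$ occurs $\ell U(x)+O(1)$ times in every fiber.
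\end{lemma}

\begin{proof}
Call $\ell$ feasible if it has a consistent profile. Sums of feasible integers are feasible. The bipartite double cover of $G$ has a $1$-factorization by K\H onig's theorem, so $2$ is feasible. If $G$ is bipartite, then $1$ is feasible for the same reason. In scheme~(B) with $d$ even, $1$ is feasible by Petersen's $2$-factor theorem.

In the remaining cases that allow odd $\ell$, the graph $G$ is nonbipartite and has even order. Pair its vertices, join each pair by a walk of odd length, and weight each walk alternately by $1$ and $-1$. The total weight $y\in\mathbb Z^{E(G)}$ has sum $1$ at every vertex. Choose a large even integer $t$, and put
\begin{align*}
y_1=\dots=y_{d-1}=y+t,\qquad y_d=1-(d-1)y+t.
\end{align*}
At each vertex $v$, the matrix $(y_a(e))$, with $1\le a\le d$ and $e$ incident with $v$, is nonnegative and has all line sums equal to $1+dt$. It is therefore a sum of $1+dt$ permutation matrices. These give a consistent profile, after merging pairs of colors in scheme~(B). So some odd integer is feasible.

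Thus every large allowed $\ell$ has the form $\ell_0+t'\,d!$ with $\ell_0$ feasible and bounded. Add $t'\,d!\,U(x)$ copies of each pattern $x$ to every fiber of a consistent profile for $\ell_0$.
\end{proof}

Fix such a profile for each $\ell$. From now on, all labelings have this profile. Let $Y$ be the number of labelings that $J$ respects and for which $J_1,\dots,J_K$ are all connected. Our aim is to prove that a.a.s.\ $Y>0$.

For a pair $(\sigma,\tau)$ of labelings, let $T_v(x,x')$ count the vertices over $v$ with pattern $x$ in $\sigma$ and pattern $x'$ in $\tau$. Let $T_h(a,a')$ count the points over $h$ with color $a$ in $\sigma$ and color $a'$ in $\tau$. The pair is \emph{consistent} if $T_h=T_{\bar h}$ for all $h$. It is \emph{balanced} if $|T_v(x,x')-\ell U(x)U(x')|\le\ell^{0.6}$ for all $v,x,x'$.

A \emph{template} is either a labeling or a consistent balanced pair of labelings. We regard a pair as a single labeling whose colors and patterns are ordered pairs. It has $2K$ systems, $K$ for each coordinate, and $J$ respects it when $J$ respects both coordinates. The \emph{type} of a vertex consists of its image in $G$ and its pattern. The \emph{class} of a point over $h$ with color $a$ is $t=(h,a)$, and we put $\bar t=(\bar h,a)$. Conditioned on respecting a template, $J$ consists of independent uniform bijections between the classes $t$ and $\bar t$.

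\subsection{Short cycles}
Let $B$ be the nonbacktracking matrix of $G$. Thus $B(h,h')=1$ if $h'\ne\bar h$ and $h'$ is at the same vertex as $\bar h$, and $B(h,h')=0$ otherwise. Put $\lambda_k=\tr(B^k)/(2k)$, so that $\lambda_k=O((d-1)^k)$. Let $X_k$ be the number of $k$-cycles of $J$. If $\lambda_k=0$, then $X_k=0$, and we ignore such $k$. In particular $k\ge2$, and $k\ge3$ in scheme~(C).

For a cyclic sequence $\mathbf a=(a_1,\dots,a_k)$ of colors, let
\begin{align*}
w(\mathbf a)=\prod_{i=1}^k\frac{m_{a_i}-\mathbf 1[a_i=a_{i-1}]}{d-1}.
\end{align*}
The matrix with entries $(m_{a'}-\mathbf 1[a=a'])/(d-1)$ has eigenvalue $1$ once and eigenvalue $-1/(d-1)$ with multiplicity $r-1$. Hence
\begin{align*}
\sum_{\mathbf a}w(\mathbf a)=1+\alpha_k,\qquad\text{where}\quad\alpha_k=(r-1)\left(\frac{-1}{d-1}\right)^k.
\end{align*}
Let $\gamma_{k,j}\le2(d-1)^{-k}$ be the total weight of the sequences with all colors in system $j$. Put $\gamma_k=\sum_j\gamma_{k,j}$ and $\delta_k=\alpha_k-\gamma_k$. A sequence of positive weight lies in at most one system, and in each scheme some sequence of positive weight lies in none. Therefore
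\begin{align}\label{eq:delta}
\delta_k>-1\qquad\text{and}\qquad\sum_k\lambda_k\delta_k^2<\infty.
\end{align}

\begin{lemma}\label{lem:poisson}
The variables $X_k$ converge jointly to independent Poisson variables with means $\lambda_k$.

Now condition on $J$ respecting a template and containing a given set $F$ of $O(1)$ edges. Sort the cycles not contained in $F$ by their color sequences, up to rotation and reflection. Their numbers converge, with all joint factorial moments, to independent Poisson variables. The mean for an equivalence class of sequences of length $k$ is $\lambda_k$ times the total weight of the class. Here a pair of sequences $(\mathbf a,\mathbf a')$ has weight $w(\mathbf a)w(\mathbf a')$.
\end{lemma}

\begin{proof}
A $k$-cycle with a chosen start and direction projects to one of $\tr(B^k)$ closed nonbacktracking walks. Fix the walk and the color sequence, and suppose that the template is a single labeling. The vertex between the edges numbered $i-1$ and $i$ can be chosen in
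\begin{align*}
(1+o(1))\,\ell\,\mu(a_{i-1})\,\frac{m_{a_i}-\mathbf 1[a_i=a_{i-1}]}{d-1}
\end{align*}
ways. Edge $i$ is present with probability $(1+o(1))/(\ell\mu(a_i))$. The product of these quantities tends to $w(\mathbf a)$, and each cycle is counted $2k$ times. For a balanced pair the factors of the two coordinates multiply, and without a template the product tends to $1$.

The same calculation applies to tuples of disjoint cycles that avoid the vertices of $F$. Any other tuple of distinct cycles not contained in $F$ has more new edges than new vertices, so such tuples contribute $O(1/\ell)$. The method of moments completes the proof.
\end{proof}

We use small subgraph conditioning in the following form, due to Janson~\cite{Janson}; see also~\cite[Theorem~4.1]{Wormald}. We write $(X)_q$ for the falling factorial.

\begin{lemma}\label{lem:ssc}
Suppose that the $X_k$ converge jointly to independent Poisson variables with means $\lambda_k>0$ and that \eqref{eq:delta} holds. Let $Y\ge0$ satisfy $\E Y>0$. Assume that
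\begin{enumerate}
\item[\textup{(i)}] $\E\bigl[Y\prod_k(X_k)_{q_k}\bigr]/\E Y\to\prod_k(\lambda_k(1+\delta_k))^{q_k}$ for every finite sequence $(q_k)$ of nonnegative integers;
\item[\textup{(ii)}] $\E Y^2/(\E Y)^2\le\exp\bigl(\sum_k\lambda_k\delta_k^2\bigr)+o(1)$.
\end{enumerate}
Then a.a.s.\ $Y>0$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:index}}\label{sec:index}

Write $H(\cdot)$ for entropy and $\D(\cdot\|\cdot)$ for relative entropy. Bristiel and Caputo~\cite[Theorem~1.9, with blocks of size $d-1$]{BC} proved the following. If $\nu$ is a distribution on the permutations of $d$ objects, with one-coordinate marginals $\nu_1,\dots,\nu_d$, then
\begin{align}\label{eq:BC}
\sum_{i=1}^d\D(\nu_i\|\mathrm{uniform})\le\beta\,\D(\nu\|\mathrm{uniform}),\qquad\beta=\frac{d\log d}{\log d!}.
\end{align}
Since $(d!)^2>d^d$ for $d\ge3$, we have $\beta<2$.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a distribution on pairs of patterns at $v$, and let $\nu_h$ be the distribution of the pair of colors at $h$. Then
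\begin{align*}
\sum_{h\in\HH_v}\D(\nu_h\|\mu\otimes\mu)\le\beta\,\D(\nu\|U\otimes U).
\end{align*}
\end{lemma}

\begin{proof}
Splitting each color of multiplicity $2$ into two colors, in a uniformly random order, changes none of the relative entropies. Thus \eqref{eq:BC} holds for a single random pattern, with reference measures $\mu$ and $U$. Let $(x,x')$ have law $\nu$. By the chain rule and convexity,
\begin{align*}
\D(\nu_h\|\mu\otimes\mu)\le\D(\mathrm{law}(x_h)\|\mu)+\E\,\D(\mathrm{law}(x'_h\mid x)\|\mu).
\end{align*}
Sum over $h$, apply \eqref{eq:BC} to $x$ and to $x'$ given $x$, and use the chain rule again.
\end{proof}

Let $\mathcal A_\sigma$ be the event that $J$ respects $\sigma$. Its probability does not depend on $\sigma$. Put
\begin{align*}
R(\sigma,\tau)=\frac{\PP(\mathcal A_\sigma\cap\mathcal A_\tau)}{\PP(\mathcal A_\sigma)\PP(\mathcal A_\tau)}.
\end{align*}

\begin{lemma}\label{lem:second}
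In each scheme, if $\sigma$ and $\tau$ are independent uniformly random labelings, then
\begin{align*}
\E R(\sigma,\tau)\to\exp\Bigl(\sum_k\lambda_k\alpha_k^2\Bigr).
\end{align*}
The unbalanced pairs contribute $O(\exp(-\ell^{0.1}))$ to this expectation.
\end{lemma}

\begin{proof}
The tables $T_v$ are independent, and each has the hypergeometric distribution for its margins. The same is true of each individual table $T_h$, whose law we denote by $P_h$. Counting the bijections over each edge gives
\begin{align}\label{eq:R}
R(\sigma,\tau)=\prod_{\{h,\bar h\}\in E(G)}\frac{\mathbf 1[T_h=T_{\bar h}]}{P_h(T_h)}.
\end{align}

\textbf{Unbalanced pairs:}
All margins are within $O(1)$ of $\ell U$ or $\ell\mu$. By Stirling's formula and Lemma~\ref{lem:entropy}, a given family $(T_v)$ contributes at most $\ell^{O(1)}$ times
\begin{align*}
\exp\Bigl(-\ell\sum_v\D(T_v/\ell\,\|\,U\otimes U)&+\frac\ell2\sum_h\D(T_h/\ell\,\|\,\mu\otimes\mu)\Bigr)\\
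&\le\exp\Bigl(-\Bigl(1-\frac\beta2\Bigr)\ell\sum_v\D(T_v/\ell\,\|\,U\otimes U)\Bigr).
\end{align*}
For an unbalanced family, Pinsker's inequality bounds this by $\exp(-\Omega(\ell^{0.2}))$. There are only $\ell^{O(1)}$ families.

\textbf{The lattice of tables:}
The linear map $T_v\mapsto(T_h)_{h\in\HH_v}$ sends the integer tables with zero margins \emph{onto} all $d$-tuples of integer tables with zero margins. To see this, fix $h\in\HH_v$ and colors $a\ne b$ and $a'\ne b'$. Choose distinct $h',h''\in\HH_v\setminus\{h\}$. Let $x$ have colors $a,b$ at $h,h'$, and let $y$ be obtained by exchanging these two colors at $h,h'$. Define $x',y'$ in the same way from $a',b'$ at $h,h''$. Then $(\mathbf 1_x-\mathbf 1_y)\otimes(\mathbf 1_{x'}-\mathbf 1_{y'})$ maps to $(\mathbf 1_a-\mathbf 1_b)\otimes(\mathbf 1_{a'}-\mathbf 1_{b'})$ at $h$ and to zero at every other half-edge. These images generate the target.

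\textbf{Balanced pairs:}
Let $f_1,\dots,f_{r-1}$ be an orthonormal basis of the mean-zero functions in $L^2(\mu)$. Encode $T_h$ by the vector
\begin{align*}
z_h=\Bigl(\ell^{-1/2}\sum_{a,a'}T_h(a,a')f_i(a)f_{i'}(a')\Bigr)_{i,i'}\in\mathbb R^{(r-1)^2}.
\end{align*}
Encode $T_v$ by a vector $z_v$ in the same way, using $L^2(U)$. Each of these vectors ranges over a coset of a lattice of mesh $O(\ell^{-1/2})$, and the cosets for $h$ and $\bar h$ coincide. By Stirling's formula, uniformly over balanced tables, the probability of a value of $z_h$ or $z_v$ is $1+o(1)$ times the covolume of its lattice times the standard normal density $\varphi$ at that value.

For distinct $h,h'\in\HH_v$ and a uniform pattern $x$, we have
\begin{align*}
\E[f_i(x_h)f_{i'}(x_{h'})]=-\frac{\mathbf 1[i=i']}{d-1}.
\end{align*}
Put $\rho=(d-1)^{-2}$, and let $A(h,h')=1$ for distinct half-edges at the same vertex and $A(h,h')=0$ otherwise. It follows that the linear image $(z_h)_{h\in\HH}$ of a standard normal vector $(z_v)_v$ has covariance $\Sigma\otimes I$, where $\Sigma=I+\rho A$. The eigenvalues of $\Sigma$ are $1-\rho$ and $1+1/(d-1)$, which lie in $(0,2)$.

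By \eqref{eq:R}, the contribution of the balanced pairs is therefore asymptotic to a Riemann sum of $\prod_v\varphi(z_v)/\prod_{\{h,\bar h\}}\varphi(z_h)$ over the subspace where $z_h=z_{\bar h}$ for all $h$. Its exponent is negative definite, because the eigenvalues of $\Sigma$ are less than $2$. Sum first over the tables with given $(z_h)$. By the surjectivity proved above, $(z_h)$ ranges over the full product of the cosets, so the covolumes cancel. The limit is
\begin{align*}
\int\frac{\varphi_{\Sigma\otimes I}\bigl((z_{e(h)})_{h\in\HH}\bigr)}{\prod_e\varphi(z_e)}\prod_e dz_e
=\bigl(\det\Sigma\cdot\det(Z^{\mathsf T}\Sigma^{-1}Z-I)\bigr)^{-(r-1)^2/2}.
\end{align*}
Here $e(h)$ is the edge containing $h$, $\varphi_{\Sigma\otimes I}$ is the normal density with the indicated covariance, and $Z$ is the $\HH\times E(G)$ incidence matrix.

Let $S$ be the permutation matrix of $h\mapsto\bar h$. Then $ZZ^{\mathsf T}=I+S$, $\det(-S)=(-1)^{|E(G)|}$, and $SA=B$. As in Bass's proof of Ihara's formula~\cite{Bass},
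\begin{align*}
\det\Sigma\cdot\det(Z^{\mathsf T}\Sigma^{-1}Z-I)=(-1)^{|E(G)|}\det(\Sigma-I-S)=\det(I-\rho B).
\end{align*}
Finally, $-\frac12\log\det(I-\rho B)=\sum_k\lambda_k\rho^k$ and $(r-1)^2\rho^k=\alpha_k^2$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $q\ge3$, and let $G$ be a connected graph with $\Delta(G)\le q$ that is not $q$-regular. Then $G$ is a proper induced subgraph of a connected nonbipartite $q$-regular graph $G'$ of even order. If $G$ is simple, then $G'$ can be chosen simple.
\end{lemma}

\begin{proof}
Take two copies of the graph and join each vertex of degree less than $q$ to its copy. Repeat until the graph is $q$-regular. Then delete an edge $uv$ not in $G$, and join $u$ to $v$ through two copies of $K_{q+1}-e$ in series, attached at their vertices of degree $q-1$. This keeps the order even and creates a triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
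Suppose first that $G$ is regular and $n$ is even, and use scheme~(A). Then $\delta_k=\alpha_k$. The ratio in Lemma~\ref{lem:ssc}(i) equals $\E[\prod_k(X_k)_{q_k}\mid\mathcal A_\sigma]$, so condition~(i) follows from Lemma~\ref{lem:poisson}. Since $\E Y^2/(\E Y)^2=\E R$, condition~(ii) follows from Lemma~\ref{lem:second}. Thus $J$ a.a.s.\ has a $1$-factorization.

In the other cases, let $q$ be the claimed value of $\chi'(J)$. Clearly $\chi'(J)\ge q$, and $G$ is not $q$-regular. Take $G'$ from Lemma~\ref{lem:embed}. Its random cover is a.a.s.\ $q$-edge-colorable by the first case, and the part lying over $G$ is distributed as $J$.
\end{proof}

\section{Hamilton cycles in colored covers}\label{sec:cycles}

Throughout this section we use scheme~(B) or~(C). We fix a template with $K'\in\{K,2K\}$ systems and a set $F$ of $O(1)$ edges that respects it and contains no cycle of any system. Probabilities are conditioned on $J$ respecting the template and containing $F$. Implicit constants may depend on a bound for $|F|$, and all estimates are uniform in the template and in $F$.

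Given thresholds $\mathbf M=(M_1,\dots,M_{K'})$, call a cycle \emph{short} if it lies in some $J_j$ and has length at most $M_j$. Let $\Lambda(\mathbf M)$ be the limiting mean number of short cycles, as given by Lemma~\ref{lem:poisson}. Put $M_{K'+1}=1$.

\begin{proposition}\label{prop:connected}
There is an absolute constant $\kappa>0$ with the following property. For every $\zeta>0$ there is $C_0$ such that, if the fixed integers $M_j$ satisfy $M_j\ge C_0M_{j+1}^6$ for $1\le j\le K'$ and $\ell$ is sufficiently large, then
\begin{align*}
\Bigl|\log\PP(J_1,\dots,J_{K'}\text{ are all connected})+\Lambda(\mathbf M)-\sum_{j=1}^{K'}\log\bigl(\kappa\sqrt{M_j/n}\bigr)\Bigr|\le\zeta.
\end{align*}
\end{proposition}

We will connect the $2$-factors one at a time by switchings. A switching preserves a Hamilton cycle when the two switched edges run in opposite directions along it. So we first show that these directions are evenly distributed.

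\subsection{The directions of the systems}
An \emph{orientation} assigns a direction to every cycle of every $J_j$. For a point $p$ of $J_j$, put $\sg_j(p)=1$ if $p$ is outgoing and $\sg_j(p)=-1$ if it is incoming. Let $n_x$ be the number of vertices of type $x$, and let $n_t$ be the number of points of class $t$. All these numbers are $\Theta(n)$. Let $I(t)$ be the set of systems that contain the color of $t$.

For a system $j$, define a graph $\Gamma_j$ on the classes $t$ with $j\in I(t)$. Join $t$ to $\bar t$, and join $t$ to $t'$ if these are the classes of the two points of $J_j$ at a vertex of some type.

\begin{lemma}\label{lem:gamma}
Each $\Gamma_j$ is connected and nonbipartite.
\end{lemma}

\begin{proof}
Consider first a single labeling. In scheme~(B), the classes at a vertex of $G$ induce $K_d$, and the claim follows because $G$ is connected. In scheme~(C), they induce $K_{d,d}$ minus a perfect matching, whose sides are the two colors of the system. This graph is connected, so $\Gamma_j$ is connected. The edges $t\bar t$ preserve the color, so a bipartition of $\Gamma_j$ would give a bipartition of $G$.

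For a pair of labelings, forget the coordinate to which $j$ does not belong. Every walk in the resulting graph lifts to $\Gamma_j$ from any preimage of its first vertex. Any two classes with the same image have a common neighbor. Indeed, in the forgotten coordinate we may give the neighbor a third color in scheme~(C), or a color of multiplicity $2$ in scheme~(B). Hence $\Gamma_j$ is connected and has a closed walk of odd length.
\end{proof}

\begin{lemma}\label{lem:equi}
With probability $1-O(e^{-\sqrt n})$, the following holds for every orientation, every system $i$, every $m\in[\sqrt n,n]$, and every vertex set $W$ with at most $m$ edges of $J_i$ leaving it. If $i\in I(t)$ and $I\subseteq I(t)$, then the number of points of class $t$ at vertices of $W$ with any prescribed signs $(\sg_j)_{j\in I}$ is
\begin{align*}
2^{-|I|}\,\frac{n_t|W|}{n}+O(n^{2/3}m^{1/3}).
\end{align*}
\end{lemma}

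\begin{proof}
We may assume that $m$ is an integer. Fix $i$ and $m$. A \emph{marking} assigns to every vertex a vector $(\xi_j)_{j\le K'}$. The entry $\xi_j$ specifies which of the two points of system $j$ at the vertex is outgoing. The entry $\xi_i$ also contains a bit $b\in\{1,-1\}$. An orientation and a set $W$ give a marking, with $b=1$ on $W$.

A point of class $t$ \emph{displays} its signs $\sg_j$ for $j\in I(t)$ and, if $i\in I(t)$, the bit of its vertex. Given the type of the vertex, the part of the display belonging to $j$ is equivalent to $\xi_j$. Let $\nu_x$ be the empirical distribution of the marks on vertices of type $x$. Let $\nu_{x,h}$ be the resulting distribution of the display at the half-edge $h$, and let $\nu_t$ be the empirical distribution of the displays in class $t$. Put
\begin{align*}
\Psi=\frac12\sum_tn_tH(\nu_t)-\sum_xn_xH(\nu_x).
\end{align*}

\textbf{A bound on $\Psi$:}
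There are $n^{O(1)}$ choices for the distributions $\nu_x$, and for each choice there are at most $\exp(\sum_xn_xH(\nu_x))$ markings. Suppose that a marking comes from an orientation and a set $W$ as in the statement. After reversing the displayed bit at a set of at most $m$ points, matched points display opposite signs and equal bits. This set can be chosen in $\exp(O(m\log(en/m)))$ ways, and the reversal changes each $n_tH(\nu_t)$ by $O(m\log(en/m))$.

The probability that the bijection between $t$ and $\bar t$ matches the modified displays correctly is zero or the reciprocal of the multinomial coefficient of those displays. Conditioning on $F$ costs a factor $n^{O(1)}$. So, for given $(\nu_x)$, the expected number of markings that arise is at most $\exp(-\Psi+O(m\log(en/m)))$. Take a union bound over $(\nu_x)$, $i$, and $m$. With probability $1-O(e^{-\sqrt n})$, every marking that arises satisfies
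\begin{align}\label{eq:Psi}
\Psi\le O(m\log(en/m))\le O(\eta^2n),\qquad\text{where }\eta=(m/n)^{1/3}.
\end{align}

\textbf{Independence of the systems:}
Let $t(x,h)$ be the class of $h$ at a vertex of type $x$. Each $\nu_t$ is a weighted average of the $\nu_{x,h}$ with $t(x,h)=t$. Hence
\begin{align}\label{eq:split}
2\Psi=\sum_xn_x\Bigl(g_x+\sum_h\D(\nu_{x,h}\|\nu_{t(x,h)})\Bigr),\qquad g_x=\sum_hH(\nu_{x,h})-2H(\nu_x).
\end{align}
At a vertex of type $x$, each system uses exactly two half-edges. For any ordering of the systems, the chain rule under $\nu_x$ gives
\begin{align*}
g_x=\sum_j\ \sum_{h\text{ used by }j}\Bigl(H(\xi_j\mid\xi_{j'}:j'<j,\ j'\text{ uses }h)-H(\xi_j\mid\xi_{j'}:j'<j)\Bigr),
\end{align*}
and every term is nonnegative, as in the proof of Shearer's inequality. Thus \eqref{eq:Psi} makes every $g_x$ and every relative entropy in \eqref{eq:split} of size $O(\eta^2)$. By Pinsker's inequality, $\nu_{x,h}$ is within $O(\eta)$ of $\nu_{t(x,h)}$ in total variation.

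Fix $x$ and $h$, and put $t=t(x,h)$. Partition $I(t)$ into blocks $I_{h'}$ according to the other half-edge $h'$ that a system uses. If we put the systems of $I(t)$ first in the ordering, their terms in $g_x$ sum to
\begin{align*}
\sum_{h'\ne h}H\bigl((\xi_j)_{j\in I_{h'}}\bigr)-H\bigl((\xi_j)_{j\in I(t)}\bigr).
\end{align*}
This is the relative entropy of the joint law with respect to the product of the laws of the blocks. It is at most $g_x$. So $\nu_t$ is within $O(\eta)$ of a product measure over these blocks.

Any two systems of $I(t)$ lie in different blocks for some $x$ with $t(x,h)=t$. For two systems from the same labeling this holds for every such $x$. For systems from different labelings, their other half-edges can be chosen independently among $d-1\ge2$ possibilities. A measure that is within $O(\eta)$ of a product over each of two partitions is within $O(\eta)$ of a product over their common refinement. Therefore, up to an error $O(\eta)$, the displays of the different systems are independent under $\nu_t$.

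\textbf{The marginals:}
The two points of $J_j$ at a vertex have opposite signs, and so do the two points of an edge. Since $\nu_{x,h}$ is close to $\nu_{t(x,h)}$, the mean of $\sg_j$ under $\nu_t$ changes sign along every edge of $\Gamma_j$, up to an error $O(\eta)$. By Lemma~\ref{lem:gamma}, this mean is $O(\eta)$ for every $t$. At most $m\le\eta n$ edges of $J_i$ have different bits at their ends, so the same argument applies to the mean of $b\cdot\sg_i$. It also shows that the mean of $b$ is constant on $\Gamma_i$ up to $O(\eta)$. Averaging over all points of $J_i$ shows that this mean is $2|W|/n-1+O(\eta)$.

Thus $\nu_t$ is within $O(\eta)$ of the law under which the signs are independent and uniform and, independently of them, $b=1$ with probability $|W|/n$.
\end{proof}

\subsection{Connecting one more system}
Let $\Omega_i$ be the event that $J_1,\dots,J_i$ are connected and that, for each $j>i$, the $2$-factor $J_j$ has no cycle of length at most $M_j$. Define
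\begin{align*}
g(\theta)=\int_0^1\frac{(1-u)^{\theta/2}-1}{u}\,du,\qquad\kappa=\exp\Bigl(-\frac12\int_0^1g(\theta)\,d\theta\Bigr).
\end{align*}

\begin{lemma}\label{lem:step}
Let $0<\epsilon<1/4$, let $C_0$ be sufficiently large in terms of $\epsilon$, and let the $M_j$ be as in Proposition~\ref{prop:connected}. If $\PP(\Omega_{i-1})\ge n^{-K'}$ and $\ell$ is sufficiently large, then
\begin{align*}
\log\PP(\Omega_i\mid\Omega_{i-1})=\log\bigl(\kappa\sqrt{M_i/n}\bigr)+O(\epsilon).
\end{align*}
\end{lemma}

\begin{proof}
Write $M=M_i$ and $M'=M_{i+1}$, and let $c$ be the number of cycles of $J_i$. For $1/n\le\theta\le1$, let $\PP_\theta$ be the distribution on $\Omega_{i-1}$ with weights proportional to $\theta^c$, and let $\E_\theta$ be its expectation. Let $\mathcal B$ be the event that the conclusion of Lemma~\ref{lem:equi} fails. For now, assume that
\begin{align}\label{eq:bad}
\PP_\theta(\mathcal B)\le n^{-10}.
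\end{align}
This holds for $\theta=1$, and we verify it for the other values below.

For an integer $y$ with $M\le y\le(1-\epsilon/2)n$, put $z=\lfloor\sqrt y\rfloor$, $y^+=y+z$, and $e_y=M'y^{-1/6}\le C_0^{-1/6}$. With $C$ ranging over the cycles of $J_i$, define
\begin{align*}
N(y)=\E_\theta\,\#\{C:y<|C|\le y^+\},\qquad Q(y)=\frac1n\,\E_\theta\sum_{|C|>y}|C|.
\end{align*}
We use the definition of $Q(y)$ for all $y$. Note that $Q(M)=1$.

\textbf{The switching:}
Let $p,p'$ be distinct points of the same class $t$, where $i\in I(t)$. \emph{Switching} them replaces the edges $p\bar p$ and $p'\bar p'$ with $p\bar p'$ and $p'\bar p$. This operation is an involution, and it affects only the systems in $I(t)$. Let $I_<(t)=\{j\in I(t):j<i\}$. Call $p,p'$ \emph{opposed} if $\sg_j(p)=-\sg_j(p')$ for all $j\in I_<(t)$. For each such $j$, switching an opposed pair reverses a segment of the Hamilton cycle $J_j$. So $J_j$ remains a Hamilton cycle, and the pair remains opposed.

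An opposed ordered pair $(p,p')$ is \emph{merging} if its points lie on different cycles of $J_i$ and the cycle through $p$ has length in $(y,y^+]$. It is \emph{splitting} if its points lie on one cycle $C$ of $J_i$, have the same sign $\sg_i$, and the walk along $C$ that starts through $p'$ reaches the vertex of $p$ after $u$ steps, where $y<u\le y^+$ and $|C|-u>M$. Switching a merging pair joins two cycles and yields a splitting pair, with $u$ equal to the length of the old cycle through $p$. Switching a splitting pair does the reverse.

Call a merging or splitting pair \emph{valid} if the switched cover contains $F$ and lies in $\Omega_{i-1}$. An invalid pair either has an edge in $F$ or creates a cycle of length at most $M_j\le M'$ in some $J_j$ with $j>i$. In the second case, deleting the new edges from that cycle leaves one or two old paths. None of them joins the two ends of one switched edge, as $J_j$ had no cycle of length at most $M_j$. So the switched edges are within distance $M'$ in $J_j$. Hence a point whose edge is not in $F$ belongs to $O(M')$ invalid pairs.

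Give a pair in class $t$ the weight $2^{|I_<(t)|+1}n/n_t$, which is $O(1)$. Switching is a bijection between covers with a valid merging pair and covers with a valid splitting pair, and merging lowers $c$ by $1$. Therefore
\begin{align}\label{eq:balance}
\E_\theta[\text{weight of valid merging pairs}]=\theta\,\E_\theta[\text{weight of valid splitting pairs}].
\end{align}
By \eqref{eq:bad}, the event $\mathcal B$ is negligible on both sides. We estimate the two weights outside $\mathcal B$, using any orientation.

\textbf{Merging pairs:}
Let $C$ have length in $(y,y^+]$. Apply Lemma~\ref{lem:equi} with $W=V(J)\setminus V(C)$ and $m=\sqrt n$. For each of the $2|C|$ points $p$ of $C$, the merging pairs $(p,p')$ have total weight $2(n-|C|)+O(n^{5/6})$. After removing the invalid pairs, $C$ contributes
\begin{align}\label{eq:merge}
4y(n-y)\bigl(1+O_\epsilon(e_y)\bigr).
\end{align}

\textbf{Splitting pairs:}
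Let $p'$ have class $t$ and lie on a cycle longer than $y^++M$. The vertices at steps $y+1,\dots,y^+$ from $p'$ form a path $P$ with $z$ vertices. The pair $(p,p')$ is splitting exactly when $p$ is a point of class $t$ at a vertex of $P$ with certain prescribed signs for the systems in $I_<(t)\cup\{i\}$. If the number of such points were $2^{-|I_<(t)|-1}n_tz/n$, their total weight would be $z$.

We bound the sum of the absolute deviations from this number. Each $z$-vertex path on these cycles meets fewer than $2z$ others, so the paths can be divided into $2z$ families of disjoint paths. Fix a family, a class, and a choice of signs. Apply Lemma~\ref{lem:equi}, with $m=2n/z$, to the union of the paths with positive deviation and to the union of those with negative deviation. The absolute deviations in the family sum to $O(nz^{-1/3})$. Over all families, classes, and signs, they sum to $O(nz^{2/3})$. Each path arises from two points $p'$.

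A point $p'$ on a cycle with length in $(y,y^++M]$ contributes $O(z)$, and one on a shorter cycle contributes nothing. The invalid pairs have total weight $O(nM')$. So the expected weight of the valid splitting pairs is
\begin{align}\label{eq:splitting}
2zn\Bigl(Q(y)+O\bigl(Q(y)-Q(y^++M)\bigr)+O(e_y)\Bigr).
\end{align}

\textbf{The cycle lengths:}
Equations \eqref{eq:balance}--\eqref{eq:splitting} first give $N(y)=O_\epsilon(\theta z/y)$, and hence $Q(y)-Q(y^+)=O_\epsilon(z/n)$. From now on let $y\le(1-\epsilon)n$. Applying the last bound to consecutive intervals gives $Q(y)-Q(y^++M)=O_\epsilon(n^{-1/2})$. Substituting this into \eqref{eq:splitting}, we obtain
\begin{align}\label{eq:N}
N(y)=\frac{\theta zn}{2y(n-y)}\bigl(Q(y)+O_\epsilon(e_y)\bigr).
\end{align}
Since $Q(y)-Q(y^+)=(1+O(y^{-1/2}))\,yN(y)/n$, it follows that
\begin{align*}
Q(y^+)=\Bigl(1-\frac{\theta z}{2(n-y)}\Bigr)Q(y)+O_\epsilon\Bigl(\frac{ze_y}{n}\Bigr).
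\end{align*}
The function $(1-y/n)^{\theta/2}$ satisfies the same recurrence with the same error bound. Let $y$ run through $M,M^+,(M^+)^+,\dots$, up to $(1-\epsilon)n$. Summing the errors shows that, at these values,
\begin{align}\label{eq:Q}
Q(y)=(1-y/n)^{\theta/2}+O_\epsilon(M'n^{-1/6}).
\end{align}

Now use the identity $c-1=\sum_C(1-|C|/n)$. By \eqref{eq:N} and \eqref{eq:Q}, the cycles with lengths in these consecutive intervals $(y,y^+]$ contribute to $\E_\theta(c-1)$ the amount
\begin{align*}
\frac\theta2\Bigl(\int_M^{(1-\epsilon)n}\frac{(1-y/n)^{\theta/2}}{y}\,dy+O_\epsilon(M'M^{-1/6})\Bigr).
\end{align*}
Any remaining cycle is longer than $(1-\epsilon)n$. Its term equals the total length of the other cycles divided by $n$, and those cycles are shorter than $\epsilon n$. For $y\le n/2$ and large $C_0$, equation \eqref{eq:N} gives $N(y)\le2\theta z/y$. So this term has expectation $O(\theta\epsilon)$. Taking $C_0$ large, we conclude that
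\begin{align}\label{eq:mean}
\frac{\E_\theta c-1}{\theta}=\frac12\log\frac nM+\frac12g(\theta)+O(\epsilon).
\end{align}

\textbf{Integration over $\theta$:}
For $\theta=1$, equation \eqref{eq:mean} gives $\E_1c=O(\log n)$. By Jensen's inequality, $\E_1\theta^c\ge\exp(-O(\log^2n))$ for all $\theta\in[1/n,1]$. Since
\begin{align*}
\PP_\theta(\mathcal B)\le\frac{\PP_1(\mathcal B)}{\E_1\theta^c}\qquad\text{and}\qquad\PP_1(\mathcal B)=O(n^{K'}e^{-\sqrt n}),
\end{align*}
assumption \eqref{eq:bad} holds throughout this range. Hence so does \eqref{eq:mean}.

Let $\phi(\theta)=\E_1\theta^{c-1}$. Then $\phi(1)=1$, and $\phi'/\phi$ is the left side of \eqref{eq:mean}. Integrating from $1/n$ to $1$ gives $\log\phi(1/n)=\log(\kappa\sqrt{M/n})+O(\epsilon)$. Finally, $\phi(1/n)=\PP_1(c=1)+O(1/n)$ and $\PP_1(c=1)=\PP(\Omega_i\mid\Omega_{i-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
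By Lemma~\ref{lem:poisson}, $\PP(\Omega_0)\to e^{-\Lambda(\mathbf M)}$. Apply Lemma~\ref{lem:step} for $i=1,\dots,K'$, with $\epsilon$ small in terms of $\zeta$. Its hypothesis holds at each step, since by induction $\PP(\Omega_{i-1})$ has order $n^{-(i-1)/2}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:hamilton} and~\ref{thm:perfect}}\label{sec:main}

Use scheme~(B) or~(C). Let $\pi$ be the probability that all $K$ systems of a labeling $\sigma$ are connected, given $\mathcal A_\sigma$. By symmetry, it does not depend on $\sigma$. Let $\pi(\sigma,F)$ be the same probability when we also condition on $F\subseteq E(J)$. For a consistent pair, let $\pi(\sigma,\tau)$ be the probability that all $2K$ systems are connected, given $\mathcal A_\sigma\cap\mathcal A_\tau$.

\begin{lemma}\label{lem:ratios}
We have $\pi=\Theta(n^{-K/2})$. If $F$ has bounded size, respects $\sigma$, and contains no cycle of any system, then $\pi(\sigma,F)/\pi\to1$, uniformly in $F$. Uniformly over consistent balanced pairs,
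\begin{align*}
\frac{\pi(\sigma,\tau)}{\pi^2}\to\exp\Bigl(\sum_k\lambda_k(\gamma_k^2-2\alpha_k\gamma_k)\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first two assertions follow from Proposition~\ref{prop:connected}, because $\Lambda(\mathbf M)$ does not depend on $F$ and $\zeta$ is arbitrary.

For the third, choose $2K$ thresholds as in the proposition. Let $\mathbf M$ consist of those for the systems of $\sigma$, and let $\mathbf M'$ consist of those for $\tau$. Put $\gamma_k(\mathbf M)=\sum_{j:M_j\ge k}\gamma_{k,j}$. For a single labeling, $\Lambda(\mathbf M)=\sum_k\lambda_k\gamma_k(\mathbf M)$. For the pair, Lemma~\ref{lem:poisson} and inclusion-exclusion give
\begin{align*}
\Lambda(\mathbf M,\mathbf M')=\sum_k\lambda_k\Bigl((1+\alpha_k)\bigl(\gamma_k(\mathbf M)+\gamma_k(\mathbf M')\bigr)-\gamma_k(\mathbf M)\gamma_k(\mathbf M')\Bigr).
\end{align*}
Apply Proposition~\ref{prop:connected} to the pair, to $\sigma$ with thresholds $\mathbf M$, and to $\tau$ with thresholds $\mathbf M'$. The factors $\kappa\sqrt{M_j/n}$ cancel. So, for large $\ell$, $\log(\pi(\sigma,\tau)/\pi^2)$ is within $3\zeta$ of
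\begin{align*}
\sum_k\lambda_k\Bigl(\gamma_k(\mathbf M)\gamma_k(\mathbf M')-\alpha_k\bigl(\gamma_k(\mathbf M)+\gamma_k(\mathbf M')\bigr)\Bigr).
\end{align*}
The $k$th term is $O((d-1)^{-k})$, uniformly in the thresholds. Let $\zeta\to0$ and let all thresholds tend to infinity.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:hamilton} and~\ref{thm:perfect}]
We verify the conditions of Lemma~\ref{lem:ssc}. Lemmas~\ref{lem:profile} and~\ref{lem:ratios} give $\E Y>0$. For any labeling $\sigma$, the ratio in condition~(i) equals
\begin{align*}
\sum\PP(F\subseteq E(J)\mid\mathcal A_\sigma)\,\frac{\pi(\sigma,F)}{\pi}.
\end{align*}
The sum runs over the possible tuples of distinct cycles counted by $\prod_k(X_k)_{q_k}$, and $F$ is the union of the tuple. For large $\ell$, the last factor is $0$ if $F$ contains a cycle of a system, and otherwise it is $1+o(1)$. Tuples of intersecting cycles contribute $o(1)$, as in the proof of Lemma~\ref{lem:poisson}. The color sequences of length $k$ that lie in no system have total weight $1+\delta_k$. So Lemma~\ref{lem:poisson} gives condition~(i).

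For condition~(ii), let $\sigma,\tau$ be independent uniformly random labelings. Then
\begin{align*}
\frac{\E Y^2}{(\E Y)^2}=\E\Bigl[R(\sigma,\tau)\,\frac{\pi(\sigma,\tau)}{\pi^2}\Bigr],
\end{align*}
where inconsistent pairs contribute $0$. Since $\pi^{-2}=O(n^K)$, the unbalanced pairs contribute $o(1)$ by Lemma~\ref{lem:second}. Lemmas~\ref{lem:second} and~\ref{lem:ratios} now give
\begin{align*}
\frac{\E Y^2}{(\E Y)^2}\to\exp\Bigl(\sum_k\lambda_k(\alpha_k^2-2\alpha_k\gamma_k+\gamma_k^2)\Bigr)=\exp\Bigl(\sum_k\lambda_k\delta_k^2\Bigr).
\end{align*}
Hence a.a.s.\ $Y>0$. A labeling counted by $Y$ is a Hamilton decomposition in scheme~(B) and a perfect $1$-factorization in scheme~(C).
\end{proof}

\section{Linear arboricity and acyclic colorings}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bounds hold for every cover $J$. A forest of paths has maximum degree at most $2$ and fewer edges than vertices, so at least $\lceil\Delta^*/2\rceil$ such forests are needed. A proper $\Delta$-edge-coloring of a $\Delta$-regular graph has a two-colored cycle, so an acyclic coloring needs at least $\Delta^*$ colors.

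For the upper bounds, note that $G$ is not $q$-regular for any $q\ge\Delta^*$. Take $G'$ from Lemma~\ref{lem:embed}, and regard $J$ as the part of the random cover $J'$ of $G'$ that lies over $G$. Since $J$ misses some vertex of $J'$, every Hamilton cycle of $J'$ meets $J$ in a forest of paths.

With $q=2\lceil\Delta^*/2\rceil$, Theorem~\ref{thm:hamilton} a.a.s.\ partitions $E(J)$ into $q/2$ forests of paths. If $G$ is simple, take $q=\Delta^*$. By Theorem~\ref{thm:perfect}, $J'$ a.a.s.\ has a perfect $1$-factorization, and its restriction to $J$ is an acyclic $q$-edge-coloring.
\end{proof}

\section{Two concluding questions}\label{sec:question}

In a bipartite graph of order $n$, three perfect matchings define three permutations of one side whose product is the identity. If each is a cycle of length $n/2$, comparing signs shows that $n\equiv2\pmod4$. Lemma~\ref{lem:gamma} fails for scheme~(C) when $G$ is bipartite, so our proof leaves this case open. Does Theorem~\ref{thm:perfect} hold for bipartite $G$ when $\ell|V(G)|\equiv2\pmod4$?

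Our arguments use the full randomness of the matchings. They do not apply to cyclic covers, and they do not settle Wang's question~\cite{Wang} of whether the minimum chromatic index over all odd-fold covers of a given degree is always attained by a cyclic one. Does Theorem~\ref{thm:index} remain true for a uniformly random cyclic cover whose degree $\ell$ tends to infinity through the primes?

\begin{thebibliography}{99}

\bibitem{AL}
A.~Amit and N.~Linial.
\newblock Random graph coverings I: General theory and graph connectivity.
\newblock {\em Combinatorica}, 22:1--18, 2002.

\bibitem{BS}
\'A.~Backhausz and B.~Szegedy.
\newblock On large-girth regular graphs and random processes on trees.
\newblock {\em Random Structures Algorithms}, 53:389--416, 2018.

\bibitem{Bass}
H.~Bass.
\newblock The Ihara-Selberg zeta function of a tree lattice.
\newblock {\em Internat. J. Math.}, 3:717--797, 1992.

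\bibitem{BC}
A.~Bristiel and P.~Caputo.
\newblock Entropy inequalities for random walks and permutations.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:54--81, 2024.
\newblock Numbering as in arXiv:2109.06009.

\bibitem{BCCF}
K.~Burgin, P.~Chebolu, C.~Cooper, and A.~M. Frieze.
\newblock Hamilton cycles in random lifts of graphs.
\newblock {\em European J. Combin.}, 27:1282--1293, 2006.

\bibitem{CLL}
E.~Carlen, E.~H. Lieb, and M.~Loss.
\newblock An inequality of Hadamard type for permanents.
\newblock {\em Methods Appl. Anal.}, 13:1--17, 2006.

\bibitem{CHLM}
G.~Chen, H.~van~der Holst, R.~Luo, and Y.~Ma.
\newblock On the spectra of chromatic number and chromatic index of cyclic covers.
\newblock {\em arXiv preprint arXiv:2608.02934}, 2026.

\bibitem{FJ}
A.~Ferber and V.~Jain.
\newblock 1-factorizations of pseudorandom graphs.
\newblock {\em Random Structures Algorithms}, 57:259--278, 2020.

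\bibitem{GS}
S.~Glock and A.~Sgueglia.
\newblock On Kotzig's conjecture in random graphs.
\newblock {\em arXiv preprint arXiv:2510.01949}, 2025.

\bibitem{GJR}
C.~Greenhill, S.~Janson, and A.~Ruci\'nski.
\newblock On the number of perfect matchings in random lifts.
\newblock {\em Combin. Probab. Comput.}, 19:791--817, 2010.

\bibitem{Janson}
S.~Janson.
\newblock Random regular graphs: asymptotic distributions and contiguity.
\newblock {\em Combin. Probab. Comput.}, 4:369--405, 1995.

\bibitem{KW}
J.~H. Kim and N.~C. Wormald.
\newblock Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs.
\newblock {\em J. Combin. Theory Ser. B}, 81:20--44, 2001.

\bibitem{LR}
N.~Linial and E.~Rozenman.
\newblock Random lifts of graphs: perfect matchings.
\newblock {\em Combinatorica}, 25:407--424, 2005.

\bibitem{LWW}
T.~\L uczak, \L.~Witkowski, and M.~Witkowski.
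\newblock Hamilton cycles in random lifts of graphs.
\newblock {\em European J. Combin.}, 49:105--116, 2015.

\bibitem{LMSY}
R.~Luo, Y.~Ma, D.~C. Stephens, and D.~Ye.
\newblock Integer flows on cyclic covers of graphs.
\newblock {\em arXiv preprint arXiv:2610.29125}, 2026.

\bibitem{MR}
C.~McDiarmid and B.~Reed.
\newblock Linear arboricity of random regular graphs.
\newblock {\em Random Structures Algorithms}, 1:443--445, 1990.

\bibitem{NW}
J.~Ne\v set\v ril and N.~C. Wormald.
\newblock The acyclic edge chromatic number of a random $d$-regular graph is $d+1$.
\newblock {\em J. Graph Theory}, 49:69--74, 2005.

\bibitem{RW}
R.~W. Robinson and N.~C. Wormald.
\newblock Almost all regular graphs are Hamiltonian.
\newblock {\em Random Structures Algorithms}, 5:363--374, 1994.

\bibitem{Wang}
R.~Wang.
\newblock Edge-coloring spectra of odd-fold graph covers and counterexamples to a conjecture.
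\newblock {\em arXiv preprint arXiv:2611.13394}, 2026.

\bibitem{Wormald}
N.~C. Wormald.
\newblock Models of random regular graphs.
\newblock In {\em Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
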